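\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}

\begin{document}
\title[Dynamical exponent]{The dynamical exponent of quasiperiodic Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Ising chain with sign-changing quasiperiodic couplings is predicted to have a new kind of critical point. Crowley, Chandran and Laumann conjectured that its exponents are determined by one number, the logarithmic wandering coefficient $w$. For frequencies of bounded type, we determine the integrated density of states near zero energy up to constant factors. For quadratic frequencies and almost every position of the zeros of the couplings, we prove that the dynamical exponent $z$ exists and satisfies $1<z<\infty$, while $z=\infty$ for almost every frequency. We then disprove the conjecture: chains with simple zeros in general position can have the same $w>0$ and an arbitrarily large ratio of dynamical exponents. The proof is based on the complexified zero modes of a singular Jacobi operator on the strip.
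\end{abstract}
\maketitle

\section{Introduction}

The transverse-field Ising chain is the basic model of a quantum phase transition. At its critical point, an excitation of length $\ell$ has energy of order $\ell^{-z}$, where $z$ is the \emph{dynamical exponent}. The homogeneous chain has $z=1$ \cite{Pf}, whereas the random chain has $z=\infty$ \cite{Fi}. According to the Harris--Luck criterion \cite{Ha,Lu}, the effect of a spatial modulation is decided by the fluctuations of the local distance to criticality, called the \emph{wandering}.

In this paper we consider the quasiperiodic chain
\begin{equation}\label{ising}
\mathbf H=-\frac12\sum_n\Big(J(\theta+n\alpha)\sigma^x_n\sigma^x_{n+1}+h(\theta+n\alpha)\sigma_n^z\Big),
\end{equation}
where $\alpha$ is irrational and $J,h\not\equiv0$ are analytic on $\T=\R/\Z$. By the Jordan--Wigner transformation, its excitation energies are the singular values of
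\begin{equation}\label{D}
[D_\theta u](n)=h(\theta+n\alpha)u(n)+J(\theta+n\alpha)u(n+1).
\end{equation}
Only $|J|$ and $|h|$ matter in \eqref{D}, so we allow complex values. We always assume that the pair $(J,h)$ is \emph{critical}, that is, $\int_\T\ln|J|=\int_\T\ln|h|$. Let $N(E)$ be the integrated density of states (IDS), the number of excitations per site with energy in $[0,E]$. The dynamical exponent and the logarithmic wandering coefficient are
\begin{equation}\label{zw}
z=\lim_{E\to0^+}\frac{\ln E}{\ln N(E)},\qquad
w=\lim_{L\to\infty}\frac1{L\ln L}\sum_{l=1}^L\int_\T\Big(\sum_{j=0}^{l-1}\ln\Big|\frac Jh\Big|(\theta+j\alpha)\Big)^2d\theta,
\end{equation}
whenever these limits exist.

The interesting case is when $J$ or $h$ has real zeros. Chandran and Laumann \cite{CL} and Crowley, Chandran and Laumann \cite{CCL,CLC} predicted that the transition then belongs to a new universality class, between the homogeneous and the random ones. For sinusoidal couplings at the golden frequency, they computed $w\approx1.22$ and found $z\approx1.9$ numerically. They proposed the following, which is Conjecture (A) in \cite{CLC}.

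\medskip
\noindent\textbf{Conjecture} \cite{CCL,CLC}. \emph{The wandering coefficient $w$ determines the critical exponents of the quasiperiodic Ising transition.}
\medskip

A fine-tuned exception with $w=0$ was found in \cite{CLC}, where the conjecture is maintained for generic couplings. The coefficient $w$ has since been used to identify the universality class of other models \cite{YLY}. To our knowledge, even the existence of $z$ has not been proved. This leaves two questions. Does $z$ exist and differ from both $1$ and $\infty$? If so, is it a function of $w$?

\subsection{Main results}

\subsubsection{Density of states}
Let $b_1,\dots,b_p\in\T$ list the distinct real zeros of $J$, followed by those of $h$. Let $\nu_i$ be the multiplicity of $b_i$, with a plus sign for $J$ and a minus sign for $h$. Write $e(\tau)=e^{2\pi i\tau}$, $|\nu|^2=\sum\nu_i^2$ and $\hat\mu(k)=\sum\nu_ie(-kb_i)$. For Diophantine $\alpha$ and $\Im\tau>0$, set
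\begin{gather*}
P(\tau)=\prod_{\nu_i>0}(1-e(\tau-b_i))^{\nu_i},\qquad Q(\tau)=\prod_{\nu_i<0}(1-e(\tau-b_i))^{-\nu_i},\\
\Psi(\tau)=\sum_{k\ge1}\frac{\hat\mu(k)\,e(k\tau)}{k(e(k\alpha)-1)},\qquad G=e^\Psi .
\end{gather*}
The functions $G$ and $1/(QG)$ play the role of the zero modes of $D_\theta$ and $D_\theta^*$. Define
\[
M(y)=\|G(\cdot+iy)\|_{L^2(\T)}\,\|(QG)^{-1}(\cdot+iy)\|_{L^2(\T)}.
\]
By Parseval's identity, $M$ is non-increasing and $M\ge1$. Hence $y\mapsto y/M(y)$ is an increasing homeomorphism of $(0,\infty)$, and we denote its inverse by $Y$.

\begin{theorem}\label{thm1}
Let $\alpha$ be of bounded type and let $(J,h)$ be critical. Then there is $C>0$ such that
\[
C^{-1}Y(E)\le N(E)\le CY(E),\qquad 0<E\le1 .
\]
In particular, $z=1+\lim_{y\to0}\frac{\ln M(y)}{\ln(1/y)}$ whenever either side exists.
\end{theorem}

Thus only the real zeros of the couplings matter. If there are none, then $M=1$ and $z=1$. If $J=h$ has simple zeros, then $G=1$ and $M(y)\asymp y^{-1/2}$, which gives the exceptional value $z=3/2$ of \cite{CLC}.

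\subsubsection{Existence and universality of the exponent}

\begin{theorem}\label{thm2}
Fix $p\ge1$ and $\nu\in(\Z\setminus\{0\})^p$.
\begin{enumerate}
\item Let $\alpha$ be a quadratic irrational. There are $z(\alpha,\nu)$ and $w_0(\alpha)>0$ such that, for almost every $b\in\T^p$, every critical pair with zeros $(b,\nu)$ has $z=z(\alpha,\nu)$ and $w=w_0(\alpha)|\nu|^2$. Moreover,
\[
1+c\sqrt w\le z\le1+C\sqrt w,
\]
where $c,C>0$ depend only on $\alpha$.
\item For almost every $\alpha$ and almost every $b\in\T^p$, every critical pair with zeros $(b,\nu)$ has $z=\infty$.
\end{enumerate}
\end{theorem}

Part (1) establishes the intermediate critical behavior predicted in \cite{CL,CCL}. Part (2) shows that it is exceptional among frequencies.

\subsubsection{The wandering conjecture}
Let $\varphi=(1+\sqrt5)/2$. The model studied in \cite{CCL,CLC} has the pure-tone couplings
\begin{equation}\label{tone}
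J(\theta)=\cos2\pi\theta-\cos2\pi s,\qquad h(\theta)=\cos2\pi(\theta-\Delta)-\cos2\pi s' .
\end{equation}

\begin{theorem}\label{thm3}
Let $T>1$.
\begin{enumerate}
\item There are positive integers $m,n_1,n_2$ with the following property. Consider two critical chains with frequencies $\alpha_1=\varphi$ and $\alpha_2=5^m\varphi$, such that in the $j$-th chain $J$ and $h$ each have $2n_j$ real zeros, all simple. For almost every position of the zeros,
\[
w_1=w_2>0\qquad\text{and}\qquad z_1>Tz_2 .
\]
\item There are two quadratic frequencies at which the couplings \eqref{tone} satisfy $w_1<w_2$ and $z_1>Tz_2$, for almost every $(s,s',\Delta)$.
\end{enumerate}
\end{theorem}

So the conjecture is false, and $z$ is not an increasing function of $w$ even among pure tones. The couplings in (1) can be taken to be the real trigonometric polynomials $\prod_i2\sin\pi(\theta-b_i)$. Replacing $J(\theta),h(\theta)$ by $J(5^m\theta),h(5^m\theta)$ in the second chain, we may also view both chains as having the golden frequency.

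\begin{remark}
We do not decide whether $z(\alpha,\nu)$, for one fixed $\alpha$, depends only on $|\nu|$. We also do not address Conjecture (B) of \cite{CLC}, which concerns the localization length.
\end{remark}

\subsection{Novelty}

\subsubsection{Singular couplings}
For marginal substitution sequences, Igl\'oi, Turban, Karevski and Szalma \cite{ITKS} expressed $z$ through the two surface magnetizations, that is, through the norms of the two zero modes; see also \cite{HGB}. Theorem \ref{thm1} is a relation of this type. Their method uses a substitution rule with finitely many nonzero couplings. Here there is no such rule, and the couplings come arbitrarily close to zero.

\subsubsection{Several zeros}
For a single zero, the zero mode is a Sudler product $\prod_j|2\sin\pi(\theta+j\alpha)|$. Aistleitner and Borda \cite{AB} proved that the moments of such products, at $\theta=0$, have growth exponents for quadratic $\alpha$. With several zeros, the relative positions change from one scale to the next, and there is no self-similarity. We replace it by stationarity under a hyperbolic toral automorphism.

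\subsection{Difficulty, ideas of the proof}

\subsubsection{Density of states}
At real phases, the zero modes are very sensitive to close approaches of the orbit to the points $b_i$. Complexifying the phase removes the zeros, as in the computation of Lyapunov exponents of singular Jacobi operators in \cite{JM,WZ}, which builds on \cite{Av}. We let the imaginary part $y$ depend on the energy. This changes the logarithm of the determinant per site by $O(y)$, which is the order of the quantity we want. The regularized determinant is then expanded in the zero modes, with positive terms.

\subsubsection{Existence of the exponent}
We write $\Psi''$ as a sum over the points of $p$ affine lattices lying in a half-plane. For quadratic $\alpha$, a shear makes these sums covariant under multiplication by a unit, and Kingman's theorem applies. The shear changes $G$ essentially by a rational factor, which we show to be harmless.

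\subsubsection{Counterexample}
Roughly speaking, $w$ is the mean of the squared amplitudes of $\Psi$ over logarithmic scales, while a large $z$ is the mean of the amplitudes themselves. At the frequency $5^m\varphi$, the large amplitudes occur at rare scales, so $z$ is much smaller than $\sqrt w$. An ideal count in $\Z[\varphi]$ shows that $w_0(5^m\varphi)/w_0(\varphi)$ is rational, which lets us match the two values of $w$ exactly.

\section{Preliminaries}

We write $\|x\|=\operatorname{dist}(x,\Z)$, $\tau=\theta+iy$ and $d=\sum|\nu_i|$. The relation $A\asymp B$ means that $A/B$ lies between two positive constants. The symbol $\E$ denotes the average over $b\in\T^p$.

\subsection{Continued fraction expansion}
Let $a_n$, $n\ge1$, be the partial quotients of $\alpha$, and let $q_n$ be the denominators of its convergents. For $n\ge1$,
\begin{equation}\label{cf}
\frac1{2q_{n+1}}\le\|q_n\alpha\|\le\frac1{q_{n+1}},\qquad q_{n+2}\ge2q_n,\qquad\|q_{n+2}\alpha\|\le\frac12\|q_n\alpha\| .
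\end{equation}
We call $\alpha$ Diophantine if $\|k\alpha\|\ge ck^{-C}$ for all $k\ge1$, and of bounded type if $\sup a_n<\infty$. Put
\[
x_k=k\|k\alpha\|,\qquad c_\alpha=\inf_{k\ge1}x_k\ge(2+\sup a_n)^{-1}.
\]
For $\alpha$ of bounded type, the points $k\alpha$ with $0\le k\le2K$ are $c_\alpha/(2K)$-separated in $\T$. Therefore
\begin{equation}\label{block}
\sum_{K\le k<2K}\|k\alpha\|^{-s}\le C_s(K/c_\alpha)^s,\qquad s>1 .
\end{equation}

\subsection{Random zeros}
For $k\ge1$ we have $\E|\hat\mu(k)|^2=|\nu|^2$ and $\E|\hat\mu(k)|^4\le2|\nu|^4$. By H\"older's inequality,
\begin{equation}\label{mom}
|\nu|/\sqrt2\le\E|\hat\mu(k)|\le|\nu| .
\end{equation}
The functions $|\hat\mu(k)|^2-|\nu|^2=\sum_{i\ne j}\nu_i\nu_je(k(b_j-b_i))$, $k\ge1$, are uniformly bounded and pairwise orthogonal on $\T^p$. We will use the strong law of large numbers in the following form: the Ces\`aro means of a uniformly bounded orthogonal sequence tend to zero almost everywhere.

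\subsection{Singular Jacobi operators and the IDS}
The operator $\left(\begin{smallmatrix}0&D_\theta^*\\D_\theta&0\end{smallmatrix}\right)$ on $\ell^2(\Z,\C^2)$ has hopping matrices of rank at most one. It is thus a singular Jacobi operator on the strip, in the terminology of \cite{WZ}. Eliminating one component leaves the ergodic Jacobi operator $D_\theta^*D_\theta$.

Let $D_{\theta,n}$ be the restriction of $D_\theta$ to $[0,n-1]$. Then $D_{\theta,n}^*D_{\theta,n}$ differs from the restriction of $D_\theta^*D_\theta$ by a matrix of rank at most one. So, for almost every $\theta$, the normalized counting measures of the singular values of $D_{\theta,n}$ converge weakly to a probability measure $dN$ independent of $\theta$. Its distribution function is $N$.

\begin{lemma}\label{normal}
Let $\alpha$ be Diophantine, let $(J,h)$ be critical, and let $N_0$ be the IDS of the pair $(P,Q)$. Then $N_0(E/C)\le N(E)\le N_0(CE)$. Moreover, the Birkhoff sums of $\ln|J/h|$ and $\ln|P/Q|$ differ by a uniformly bounded amount.
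\end{lemma}

\begin{proof}
On $\T$ we have $|J|=e^f|P|$ and $|h|=e^g|Q|$, where $f,g$ are real analytic and have the same mean. Choose a continuous $\chi$ with $\chi(\theta+\alpha)-\chi(\theta)=f-g$. The phases of the couplings can be removed by diagonal unitary matrices on the two sides of $D_{\theta,n}$. After this,
\[
D_{\theta,n}=e^{g-\chi}D^0_{\theta,n}e^{\chi},
\]
where $D^0$ has couplings $|P|,|Q|$ and the outer factors are diagonal. The min-max principle gives the first claim. The second holds because $f-g$ is a coboundary.
\end{proof}

In the proofs we may therefore assume $(J,h)=(P,Q)$. For Theorem \ref{thm1} this uses the bound $Y(KE)\le KY(E)$, $K\ge1$, which follows from the monotonicity of $M$.

\subsection{Zero modes}
Put
\[
\F(\tau)=\sum_{k\ge1}\frac{e(k\tau)}{k(e(k\alpha)-1)},\qquad\text{so that}\qquad\Psi(\tau)=\sum_i\nu_i\F(\tau-b_i).
\]
Comparing Fourier coefficients, we get
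\begin{equation}\label{fe}
\F(\tau+\alpha)-\F(\tau)=-\ln(1-e(\tau)),\qquad P(\tau)G(\tau+\alpha)=Q(\tau)G(\tau).
\end{equation}

\section{Zero modes and integrated density of states}

\subsection{Expansion of the determinant}
For $\epsilon,y>0$ and an integer $\ell\ge1$, define
\begin{gather*}
\gamma(\epsilon)=\int\ln(\epsilon^2+E^2)\,dN(E),\\
A_\ell(\theta)=\sum_{j=0}^{\ell-1}|G(\tau+j\alpha)|^2,\qquad B_\ell(\theta)=\sum_{j=0}^{\ell-1}|(QG)(\tau+j\alpha)|^{-2}.
\end{gather*}

\begin{proposition}\label{det}
Let $\alpha$ be Diophantine. For all $\epsilon,y,\ell$,
\begin{equation}\label{two}
\frac1{2\ell}\int_\T\ln\big(1+\epsilon^2A_\ell(\theta)B_\ell(\theta+\ell\alpha)\big)d\theta-4\pi dy\le\gamma(\epsilon)\le2\epsilon M(y)+4\pi dy .
\end{equation}
Moreover,
\begin{equation}\label{gam}
\gamma(\epsilon)=\int\ln\Big(1+\frac{\epsilon^2}{E^2}\Big)dN(E)=\int_0^\infty\frac{2N(\epsilon t)}{t(1+t^2)}\,dt,
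\end{equation}
and $N(E)\le CY(E)$ for every $E>0$.
\end{proposition}

\begin{proof}
For almost every $\theta$, we have $\gamma(\epsilon)=\lim\frac1n\ln\det(\epsilon^2+D_{\theta,n}^*D_{\theta,n})$. Consider the path $u_0,v_0,u_1,v_1,\dots,u_{n-1},v_{n-1}$. Give the edge $u_jv_j$ the weight $|Q(\theta+j\alpha)|^2$, and the edge $v_ju_{j+1}$ the weight $|P(\theta+j\alpha)|^2$. Then
\[
\det(\epsilon^2+D_{\theta,n}^*D_{\theta,n})=\det\begin{pmatrix}\epsilon&D_{\theta,n}^*\\-D_{\theta,n}&\epsilon\end{pmatrix}
\]
is a sum over the matchings of this path. Each matching contributes the product of its edge weights, times $\epsilon$ for every unmatched vertex.

Let $\gamma_y$ be the analogue of $\gamma$ for the couplings $|P(\cdot+iy)|$ and $|Q(\cdot+iy)|$. Since $|1-\rho e(\theta)|^2\ge\rho|1-e(\theta)|^2$, the function $\ln|1-e(\theta+iy)|-\ln|1-e(\theta)|$ is at least $-\pi y$. It has mean zero, so its $L^1$ norm is at most $2\pi y$. Comparing the two expansions term by term and using the ergodic theorem, we obtain
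\[
|\gamma(\epsilon)-\gamma_y(\epsilon)|\le4\pi dy .
\]

It remains to estimate $\gamma_y$. The perfect matching has weight $\prod_j|Q(\tau+j\alpha)|^2=e^{o(n)}$. Any matching is determined by its unmatched vertices, and these have the form $u_{j_1},v_{k_1},\dots,u_{j_m},v_{k_m}$ with
\[
j_1\le k_1<j_2\le k_2<\dots<j_m\le k_m .
\]
Relative to the perfect matching, a pair $(j,k)$ contributes the factor
\[
\epsilon^2\,\frac{\prod_{l=j}^{k-1}|P(\tau+l\alpha)|^2}{\prod_{l=j}^{k}|Q(\tau+l\alpha)|^2}=\epsilon^2\,\frac{|G(\tau+j\alpha)|^2}{|(QG)(\tau+k\alpha)|^2},
\]
by \eqref{fe}. If we require only that the $j$'s increase and that the $k$'s increase, the sum of the relative weights is at most
\[
\sum_{m\ge0}\epsilon^{2m}\frac{A_n^m}{m!}\frac{B_n^m}{m!}\le\exp\big(2\epsilon\sqrt{A_nB_n}\big).
\]
Hence $\gamma_y(\epsilon)\le2\epsilon M(y)$.

For the lower bound, cut $[0,n-1]$ into blocks of length $2\ell$. Keep only the matchings that have, in each block, either no pair or one pair with $j$ in the first half and $k$ in the second half. Their sum factorizes over the blocks, and the ergodic theorem for the rotation by $2\ell\alpha$ completes the proof of \eqref{two}.

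Letting $\epsilon\to0$ and then $y\to0$ in \eqref{two} gives $\int\ln E^2\,dN=0$. This yields \eqref{gam}, the second form by Fubini's theorem. Finally, the choice $y=Y(\epsilon)$ gives $N(\epsilon)\ln2\le\gamma(\epsilon)\le(2+4\pi d)Y(\epsilon)$.
\end{proof}

\subsection{Lattice sums}
Let $\Lambda\subset\R^2$ be a lattice of covolume one such that
\begin{equation}\label{adm}
|uv|\ge c_0>0\qquad\text{for all }(u,v)\in\Lambda\text{ with }v\ne0 .
\end{equation}
Let $y_\Lambda=\inf\{|u|:(u,0)\in\Lambda,\ u\ne0\}\in(0,\infty]$. For a translate $\Xi$ of $\Lambda$, define
\[
f_{\Xi,R}(\tau)=\sum_{(u,v)\in\Xi,\ v>0}\frac{e^{-v/R}}{(\tau-u)^2}.
\]

\begin{lemma}\label{lattice}
For $0<y\le y_\Lambda$, the limit $f_\Xi(\tau)=\lim_{R\to\infty}f_{\Xi,R}(\tau)$ exists. If $R\ge1/y$, then
\[
\sum_{(u,v)\in\Xi,\ v>0}\frac{e^{-v/R}}{|\tau-u|^2}\le\frac{CR}y,\qquad|f_\Xi(\tau)-f_{\Xi,R}(\tau)|\le\frac C{Ry^3},
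\]
where $C$ depends only on $c_0$. In particular, $|f_\Xi(\tau)|\le2Cy^{-2}$.
\end{lemma}

\begin{proof}
The map $(u,v)\mapsto(u/y,yv)$ preserves the covolume and \eqref{adm}, so we may assume $y=1$. Then all nonzero points of $\Lambda$ have length at least $\min(1,\sqrt{c_0})$. A unit square thus contains a bounded number of points of $\Xi$, which gives the first estimate.

For $R'>R$, the function $(e^{-v/R'}-e^{-v/R})\mathbf 1_{v>0}$ is continuous, and its Fourier transform at $\eta$ is at most $R^{-1}\eta^{-2}$ in modulus. The Fourier transform of $u\mapsto(\tau-u)^{-2}$ at $\xi$ is at most $4\pi^2|\xi|e^{-2\pi|\xi|}$ in modulus. The dual lattice is $\Lambda^*=\{(v,-u):(u,v)\in\Lambda\}$. By \eqref{adm}, its points with $\xi\ne0$ satisfy $\eta^{-2}\le C(1+\xi^2)/(1+\eta^2)$. Poisson summation now gives
\[
|f_{\Xi,R'}(\tau)-f_{\Xi,R}(\tau)|\le\frac CR\sum_{(\xi,\eta)\in\Lambda^*}\frac{|\xi|(1+\xi^2)e^{-2\pi|\xi|}}{1+\eta^2}\le\frac {C'}R .\qedhere
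\]
\end{proof}

If $\alpha$ is of bounded type, the lemma applies to
\[
\Lambda_0=\{(j\alpha+m,j):j,m\in\Z\},
\]
with $c_0=c_\alpha$ and $y_{\Lambda_0}=1$. From $\sum_m(\tau-m)^{-2}=-4\pi^2\sum_{k\ge1}ke(k\tau)$ we obtain
\begin{equation}\label{four}
f_{\Lambda_0,R}(\tau)=-4\pi^2\sum_{k\ge1}\frac{k\,e(k\tau)}{e^{1/R}e(k\alpha)-1},\qquad f_{\Lambda_0}=\F'' .
\end{equation}
Integrating the bound on $\F''$ down from height one, we get the following.

\begin{corollary}\label{bloch}
If $\alpha$ is of bounded type, then $|\Psi'(\tau)|+|Q'(\tau)/Q(\tau)|\le Cd/y$ for all $y>0$, where $C$ depends only on $\alpha$.
\end{corollary}

\subsection{Proof of Theorem \ref{thm1}}
By Corollary \ref{bloch}, $M(y)\le CM(2y)$. Together with the monotonicity of $M$, this gives $c>0$ such that
\begin{equation}\label{reg}
\tfrac12K^cY(E)\le Y(KE)\le KY(E),\qquad K\ge1,\ E>0 .
\end{equation}

Given $y\le1$, choose $\ell=q_n$ with $1/y\le\ell\le C/y$. The points $\theta+j\alpha$, $0\le j<\ell$, lie within distance $1/\ell$ of distinct points of $\theta+\frac1\ell\Z$ modulo one. By Corollary \ref{bloch}, $|G|$ and $|QG|$ vary by a bounded factor over such distances at height $y$. Hence $A_\ell(\theta)B_\ell(\theta+\ell\alpha)\ge cM(y)^2/y^2$ for all $\theta$. For a sufficiently large constant $K$, \eqref{two} gives
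\[
\gamma\big(Ky/M(y)\big)\ge cy\ln(1+cK^2)-4\pi dy\ge y .
\]
Thus $\gamma(\epsilon)\ge cY(\epsilon)$ for small $\epsilon$.

We now split the last integral in \eqref{gam} at $t=1/T$ and $t=T$. By \eqref{reg} and the bound $N\le CY$,
\[
cY(\epsilon)\le\gamma(\epsilon)\le C(T^{-c}+T^{-1})Y(\epsilon)+4N(T\epsilon)\ln T .
\]
For a large fixed $T$, we obtain $N(T\epsilon)\ge c'Y(\epsilon)\ge c'Y(T\epsilon)/T$. This is the lower bound for small $E$, and by monotonicity for all $E\le1$. The upper bound is in Proposition \ref{det}. The formula for $z$ follows on taking $E=y/M(y)$. \qed

\section{Existence of the dynamical exponent}

In this section the zeros lie on distinct orbits, that is, $b_i-b_j\notin\Z+\alpha\Z$ for $i\ne j$. This holds for almost every $b$. Put
\[
I_\pm(y)=\int_\T|G(\theta+iy)|^{\pm2}d\theta .
\]

\subsection{Moving the zeros}
Let $n\ge1$. By \eqref{fe}, replacing $b_i$ by $b_i+n\alpha$, respectively by $b_i-n\alpha$, multiplies $G$ by
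\begin{equation}\label{move}
\prod_{j=1}^{n}\big(1-e(\tau-b_i-j\alpha)\big)^{\nu_i},\qquad\text{respectively}\qquad\prod_{j=1-n}^{0}\big(1-e(\tau-b_i-j\alpha)\big)^{-\nu_i}.
\end{equation}

\begin{lemma}\label{conc}
The following hold uniformly in $0<y\le1$.
\begin{enumerate}
\item Every finite set $Z\subset\T$ has a neighborhood $U$ with $I_\pm(y)\asymp\int_{\T\setminus U}|G(\theta+iy)|^{\pm2}d\theta$.
\item Moving the zeros by fixed multiples of $\alpha$ changes $I_\pm(y)$ by a bounded factor.
\item $M(y)^2\asymp I_+(y)I_-(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_0\in Z$. Its orbit contains at most one zero, so one of the sets $\{\theta_0+j\alpha\}_{j\ge0}$ and $\{\theta_0+j\alpha\}_{j<0}$ contains none. Choose $n$ of the corresponding sign with $\theta_0+n\alpha\notin Z$. By \eqref{fe}, $|G(\tau)|\asymp|G(\tau+n\alpha)|$ for $\theta$ near $\theta_0$. This proves (1) when $U$ is small enough.

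For (2), apply (1) to the old and the new function, with $Z$ the set of real zeros and poles of their ratio. Finally, \eqref{move} shows that $QG$ is obtained from $G$ by moving all zeros of $h$ by $-\alpha$, and (3) follows.
\end{proof}

\subsection{Renormalization}

\begin{proposition}\label{exist}
Let $\alpha$ be a quadratic irrational. There are constants $\beta_\pm=\beta_\pm(\alpha,\nu)$ such that, for almost every $b$,
\[
\lim_{y\to0}\frac{\ln I_\pm(y)}{\ln(1/y)}=\beta_\pm=\lim_{y\to0}\frac{\E\ln I_\pm(y)}{\ln(1/y)} .
\]
Consequently, $z=1+\frac12(\beta_++\beta_-)$ for almost every $b$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a stationary model.} Let $\tilde u$ denote the conjugate of $u\in\Q(\alpha)$, and put $\kappa=1/(\tilde\alpha-\alpha)$. Consider the sheared lattice
\[
\Lambda=\{(u,v+\kappa u):(u,v)\in\Lambda_0\}=\{(u,\kappa\tilde u):u\in\Z+\alpha\Z\}.
\]
It has covolume one, it satisfies \eqref{adm}, and $y_\Lambda=\infty$. There is a unit $\lambda>1$ with $\lambda\tilde\lambda=1$ and $\lambda(\Z+\alpha\Z)=\Z+\alpha\Z$. The map $g(u,v)=(\lambda u,v/\lambda)$ preserves $\Lambda$. It induces a hyperbolic, hence ergodic, automorphism of $\Omega=(\R^2/\Lambda)^p$.

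We regard $\omega\in\Omega$ as a $p$-tuple of translates of $\Lambda$. Define a holomorphic function $\Phi_\omega$ on the upper half-plane, up to an additive constant, by
\[
\Phi_\omega''=\sum_i\nu_if_{\omega_i},\qquad\Phi_\omega'(\tau)\to0\quad\text{as }y\to\infty .
\]
By Lemma \ref{lattice}, $|\Phi'_\omega|\le C/y$. Since $f_{g\Xi}(\lambda\tau)=\lambda^{-2}f_\Xi(\tau)$, the difference $\Phi_{g\omega}(\lambda\tau)-\Phi_\omega(\tau)$ is constant. Fix a sign and put
\[
X_n(\omega)=\sup_{x\in\R}\ \ln\int_x^{x+1}\exp\Big(\pm2\Re\big[\Phi_\omega(\theta+i\lambda^{-n})-\Phi_\omega(\theta+i)\big]\Big)d\theta .
\]
This function is measurable, and $|X_n|\le Cn$.

To estimate $X_{n+k}$, cover $[x,x+1]$ by $\lceil\lambda^n\rceil$ subintervals of length $\lambda^{-n}$, with overlap at most two. On each of them, $\Phi_\omega(\theta+i\lambda^{-n})-\Phi_\omega(\theta+i)$ varies by $O(1)$. By scaling, the average over each of them of
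\[
\exp\Big(\pm2\Re\big[\Phi_\omega(\theta+i\lambda^{-n-k})-\Phi_\omega(\theta+i\lambda^{-n})\big]\Big)
\]
is at most $e^{X_k(g^n\omega)}$. Hence $X_{n+k}\le X_n+X_k\circ g^n+C$. By Kingman's subadditive ergodic theorem \cite{Ki}, $X_n/(n\ln\lambda)$ converges almost everywhere to a constant $\beta_\pm$.

By Fubini's theorem, for almost every $b\in[0,1)^p$ there is $s\in\R^p$ such that this convergence holds at the point $\omega_i=(b_i,s_i)+\Lambda$. Fix such $b$ and $s$, with the $b_i$ on distinct orbits. We will show that
\begin{equation}\label{comp}
X_n(\omega)=\ln I_\pm(\lambda^{-n})+O(1).
\end{equation}

\textbf{Step 2: removing the shear.} Let $(u_*,v_*)$ range over a bounded set, and let $0\le\theta\le1$, $0<y\le1$. The points of $(u_*,v_*)+\Lambda$ and of $(u_*,0)+\Lambda_0$ have the same first coordinates $u=u_*+j\alpha+m$. Their second coordinates are $v_*+j+\kappa(u-u_*)$ and $j$, respectively. For $u\in[-1,2]$ these differ by at most some integer $n_0$. Call $u\in[-1,2]$ \emph{exceptional} if exactly one of the two is positive. In this case $|j|\le n_0$, and we put $\varepsilon_u=1$ if $j\le0$ and $\varepsilon_u=-1$ if $j\ge1$.

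Apply Lemma \ref{lattice} to both lattices with $R=y^{-3/2}$. The truncation errors are $O(y^{-3/2})$. The terms with $u\notin[-1,2]$ contribute $O(R)$, by the first estimate of the lemma at height one. For the non-exceptional $u\in[-1,2]$, the two weights differ by a factor $1+O(1/R)$, which costs $O(1/y)$ in total. The weights of the exceptional terms are $1+O(1/R)$. Therefore
\begin{equation}\label{shear}
f_{(u_*,v_*)+\Lambda}(\tau)=\F''(\tau-u_*)+\sum_{u\ \mathrm{exceptional}}\frac{\varepsilon_u}{(\tau-u)^2}+O(y^{-3/2}).
\end{equation}

\textbf{Step 3: comparison of the integrals.} Given $x\in\R$, choose $(u_0,v_0)\equiv(-x,0)$ modulo $\Lambda$ in a fixed bounded fundamental domain. Then
\[
\Phi''_\omega(x+\tau)=\sum_i\nu_if_{(b_i+u_0,s_i+v_0)+\Lambda}(\tau).
\]
Put
\[
G_x(\tau)=G(\tau-u_0)\prod_i\prod_u(\tau-u)^{-\varepsilon_u\nu_i},
\]
where $u$ runs over the exceptional points of the $i$-th lattice. By \eqref{shear}, the second derivatives of $\Phi_\omega(x+\tau)$ and $\ln G_x(\tau)$ differ by $O(y^{-3/2})$. Integrating twice down from height one gives
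\[
\Re\big[\Phi_\omega(x+\theta+iy)-\Phi_\omega(x+\theta+i)\big]=\ln|G_x(\theta+iy)|+O(1),
\]
uniformly in $x$, in $\theta\in[0,1]$ and in $y\le1$.

Let $Z=\{b_i+j\alpha:1\le i\le p,\ |j|\le n_0\}$, and let $U$ be a small neighborhood of $Z$. If $\theta-u_0\notin U$, then $|G_x(\tau)|\asymp|G(\tau-u_0)|$. By Lemma \ref{conc}(1), $\int_0^1|G_x|^{\pm2}d\theta\ge cI_\pm(y)$.

If $\theta-u_0$ is near $b_i+j\alpha$, then by \eqref{move}, $|G_x(\tau)|\asymp|G_*(\tau-u_0)|$, where $G_*$ is either $G$ or the function obtained by moving $b_i$ by $\pm(n_0+1)\alpha$. By Lemma \ref{conc}(2), $\int_0^1|G_x|^{\pm2}d\theta\le CI_\pm(y)$. All constants are independent of $x$, so \eqref{comp} holds.

Since $I_\pm$ is monotone, the first limit in the proposition follows. By Corollary \ref{bloch}, $\ln I_\pm(y)/\ln(1/y)$ is bounded uniformly in $b$ for small $y$, which gives the second. The formula for $z$ follows from Theorem \ref{thm1} and Lemma \ref{conc}(3).
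\end{proof}

\section{Estimates of the dynamical exponent}

\subsection{Lower bound}
We test $\Re\Psi$ against a Riesz product, as in the classical theory of lacunary series \cite{Zy}. Put $k_j=q_{4j}$ and $\delta=1/50$.

\begin{lemma}\label{riesz}
Let $\alpha$ be Diophantine, $n\ge1$ and $0<y\le1/(10k_n)$. There are trigonometric polynomials $\Pi_\pm\ge0$ of degree at most $2k_n$ with
\[
\int_\T\Pi_\pm=1,\qquad\sum_k|\hat\Pi_\pm(k)|\le2^n,\qquad\int_\T\Pi_\pm\ln\Pi_\pm\le\frac{n\delta^2}2,
\]
and weights $\varpi_k\ge0$ independent of $b$ with $\sum_{k\ge1}\varpi_k\le n/2$, such that
\[
\pm\int_\T\Re\Psi(\theta+iy)\,\Pi_\pm(\theta)\,d\theta\ge\frac\delta{8\pi}\sum_{j=1}^na_{4j+1}|\hat\mu(k_j)|-\delta^2\sum_{k\ge1}\varpi_k|\hat\mu(k)| .
\]
\end{lemma}

\begin{proof}
Let $\psi_k$ be the coefficient of $e(k\tau)$ in $\Psi$. Write $\pm\psi_{k_j}=|\psi_{k_j}|e(\phi_j)$, and set
\[
\Pi_\pm(\theta)=\prod_{j=1}^n\big(1+\delta\cos2\pi(k_j\theta+\phi_j)\big).
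\]
By \eqref{cf}, we have $k_{j+1}\ge4k_j$, $\|k_{j+1}\alpha\|\le\frac14\|k_j\alpha\|$ and $\|k_1\alpha\|\le\frac18$. In particular, the frequencies $\sum\varepsilon_jk_j$ with $\varepsilon_j\in\{0,\pm1\}$ are distinct. The stated properties of $\Pi_\pm$ follow, the last one from $\ln(1+t)\le t$.

The frequency $k_j$ contributes $\frac\delta2|\psi_{k_j}|e^{-2\pi k_jy}$ to the integral. Here $e^{-2\pi k_jy}\ge\frac12$, and $|\psi_{k_j}|\ge a_{4j+1}|\hat\mu(k_j)|/(2\pi)$ by \eqref{cf}. This gives the main term.

Any other positive frequency $k$ of $\Pi_\pm$ has a highest index $j$ and a lowest index $j-l$, with $l\ge1$. Then $k\ge\frac23k_j$ and $\|k\alpha\|\ge\frac23\|k_{j-l}\alpha\|$. By \eqref{cf}, $x_k\ge4^l/9$, and so
\[
|\psi_k|\le\frac{|\hat\mu(k)|}{4x_k}\le\frac94\,4^{-l}|\hat\mu(k)| .
\]
For given $j$ and $l$, the numbers $|\hat\Pi_\pm(k)|$ are independent of $b$ and add up to $\frac12\delta^2(1+\delta)^{l-1}$. The lemma follows, since $\frac98\sum_{l\ge1}4^{-l}(1+\delta)^{l-1}\le\frac12$.
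\end{proof}

\begin{corollary}\label{lower}
There is an absolute constant $c>0$ such that, for every quadratic irrational $\alpha$ and $p\ge1$,
\[
\beta_\pm(\alpha,\nu)\ge c\,|\nu|\,\frac{\min a_j}{\ln(1+\max a_j)} .
\]
\end{corollary}

\begin{proof}
Take $y=1/(10k_n)$. Jensen's inequality for the measure $\Pi_\pm d\theta$ gives
\[
\ln I_\pm(y)\ge\pm2\int_\T\Re\Psi(\theta+iy)\,\Pi_\pm\,d\theta-\int_\T\Pi_\pm\ln\Pi_\pm\,d\theta .
\]
Put $a=\min a_j$. By Lemma \ref{riesz} and \eqref{mom},
\[
\E\ln I_\pm(y)\ge n\Big(\frac{\delta a|\nu|}{4\pi\sqrt2}-\delta^2|\nu|-\frac{\delta^2}2\Big)\ge n\delta a|\nu|\Big(\frac1{18}-\frac3{100}\Big).
\]
Since $\ln(1/y)\le4n\ln(1+\max a_j)+\ln10$, the claim follows from Proposition \ref{exist}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(2)}
Almost every $\alpha$ has the following properties, by the Borel--Cantelli lemma, L\'evy's theorem and the mixing of the Gauss map:
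\begin{itemize}
\item $\|k\alpha\|\ge ck^{-9/8}$ for all $k\ge1$, and $\ln q_n\asymp n$ for large $n$;
\item for every integer $T$, the means $\frac1n\sum_{j\le n}\min(a_{4j+1},T)$ converge, and their limit tends to infinity with $T$.
\end{itemize}
Fix such an $\alpha$. Apply the strong law to $\min(a_{4j+1},T)(|\hat\mu(k_j)|^2-|\nu|^2)$, and use $|\hat\mu|\ge|\hat\mu|^2/d$. For almost every $b$, this gives
\begin{equation}\label{large}
\frac1n\sum_{j=1}^na_{4j+1}|\hat\mu(k_j)|\to\infty .
\end{equation}
The separation of the points $k\alpha$ gives $\sum_{K\le k<2K}\|k\alpha\|^{-1}\le CK^{9/8}\ln(2K)$. Hence
\begin{equation}\label{crude}
|\Psi(\tau)|+\big|\ln|Q(\tau)|\big|\le Cy^{-1/4},\qquad 0<y\le1 .
\end{equation}

For large $\ell$, take $y=1/\ell$ and the largest $n$ with $k_n\le\ell^{1/8}$, so that $n\asymp\ln\ell$. Put $\overline\Pi(\theta)=\frac1\ell\sum_{j<\ell}\Pi_+(\theta+j\alpha)$. Summing geometric series and using $2^n\le k_n$, we find $|\overline\Pi-1|\le Ck_n^3/\ell\le C\ell^{-5/8}$. Since $2\Re\Psi(\tau+j\alpha)\le\ln A_\ell(\theta)$ for $0\le j<\ell$, we get from \eqref{crude}
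\[
2\int_\T\Re\Psi(\theta+iy)\,\Pi_+\,d\theta\le\int_\T\overline\Pi\,\ln A_\ell\,d\theta=\int_\T\ln A_\ell\,d\theta+o(1).
\]
By Lemma \ref{riesz} and \eqref{large}, $\int\ln A_\ell/\ln\ell\to\infty$. The same argument with $\Pi_-$ and the bound $|Q|\le2^d$ shows that $\int\ln B_\ell/\ln\ell\to\infty$. So \eqref{two} gives $\gamma(\ell^{-T})\ge1/\ell$ for each $T$ and all large $\ell$. That is, $\gamma(\epsilon)\ge\epsilon^{o(1)}$.

Finally, \eqref{crude} and Proposition \ref{det} give $N(E)\le CY(E)\le C|\ln E|^{-4}$ for small $E$. Thus $\ln(1+E^{-2})\in L^2(dN)$. Splitting the first integral in \eqref{gam} at $E=\sqrt\epsilon$ and using the Cauchy--Schwarz inequality, we obtain
\[
\gamma(\epsilon)\le CN(\sqrt\epsilon)^{1/2}+\epsilon .
\]
Hence $N(E)\ge E^{o(1)}$, which means $z=\infty$. \qed

\subsection{Upper bound}
For the counterexample we need an upper bound that is linear in $|\nu|$, with explicit dependence on $\alpha$. Put
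\[
\varkappa(\alpha)=1+\limsup_{L\to\infty}\frac1{\ln L}\sum_{k\le L}x_k^{-9/8}.
\]
By \eqref{block}, this is finite for $\alpha$ of bounded type.

\begin{proposition}\label{upper}
There is an absolute constant $C$ such that $\beta_\pm(\alpha,\nu)\le C|\nu|\,\varkappa(\alpha)\,c_\alpha^{-1/4}$ for every quadratic irrational $\alpha$.
\end{proposition}

\begin{proof}
In this proof $C$ is absolute, while the $O(\cdot)$ terms may depend on $\alpha$ and $\nu$. We take $y$ small and write $\varkappa=\varkappa(\alpha)$. By partial summation,
\begin{equation}\label{abel}
\sum_{k\ge1}e^{-ky}x_k^{-9/8}\le C\varkappa\ln(1/y).
\end{equation}
Split $\F=\F_1+\F_2$, where $\F_1$ contains the frequencies with $x_k<1$, and split $\Psi=\Psi_1+\Psi_2$ accordingly. By \eqref{mom} and \eqref{abel},
\begin{equation}\label{psi1}
\E\sup_\theta|\Psi_1(\theta+iy)|\le|\nu|\sum_{x_k<1}\frac{e^{-2\pi ky}}{4x_k}\le C|\nu|\varkappa\ln(1/y).
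\end{equation}

\textbf{Step 1: the derivative of $\F_2$.} For $0<t\le1$, let $n(t)$ be the largest number of points of $\Lambda_0$ in a translate of $[0,t)\times[0,1/t)$. Rescale this rectangle to a unit square. The lattice keeps covolume one, and its shortest vector has length $\varrho$ with $\sqrt{c_\alpha}\le\varrho\le2$. Its points are $\varrho$ apart on parallel lines that are $1/\varrho$ apart. Therefore
\begin{equation}\label{count}
n(t)\le Cc_\alpha^{-1/2}.
\end{equation}
Taking differences of points in the rectangle, we also have, for $t\le\frac12$,
\begin{equation}\label{count2}
n(t)\le1+2\,\#\{k\le1/t:\|k\alpha\|\le t\}.
\end{equation}

By its definition, $t^2|f_{\Lambda_0,1/t}(\theta+it)|\le Cn(t)$. We compare $\F_2''$ with the series \eqref{four} for $R=1/t$, using
\[
\Big|\frac1{e^te(k\alpha)-1}\Big|\le\frac1t\quad\text{if }x_k<1,\qquad
\Big|\frac1{e(k\alpha)-1}-\frac1{e^te(k\alpha)-1}\Big|\le\frac{Ct}{\|k\alpha\|^2}\quad\text{if }x_k\ge1 .
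\]
This gives
\[
t^2|\F_2''(\theta+it)|\le CH(t),\qquad H(t):=n(t)+\sum_{k\ge1}kt\,e^{-kt}\min(1,x_k^{-2}).
\]

In a block $K\le k<2K$, at most $2n(1/K)$ integers satisfy $j\le K\|k\alpha\|<j+1$, and they have $x_k\ge j$. Summing over $j\ge0$ and over dyadic $K$, we get $H(t)\le Cc_\alpha^{-1/2}$ from \eqref{count}. On the other hand, \eqref{count2} and \eqref{abel} give
\[
\int_y^{1/2}H(t)\frac{dt}t\le\ln\frac1y+2\sum_{k\le1/y}\ln^+\frac1{x_k}+\sum_{k\ge1}e^{-ky}\min(1,x_k^{-2})\le C\varkappa\ln\frac1y .
\]
So $\int_y^{1/2}H^2\,dt/t\le CV\ln(1/y)$, where $V=\varkappa c_\alpha^{-1/2}$.

Let $H_1(t)=t\sup_\theta|\F_2'(\theta+it)|$. It decays exponentially as $t\to\infty$, and for $t\le\frac12$ we have $H_1(t)\le Ct\int_t^{1/2}H(s)s^{-2}ds+O(t)$. In particular, $H_1$ is bounded. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{equation}\label{square}
\int_y^\infty H_1(t)^2\frac{dt}t\le CV\ln\frac1y+O(1).
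\end{equation}

\textbf{Step 2: exponential moments.} We use Hardy's identity, as in Makarov's estimate for Bloch functions \cite{Ma}. For real $\eta$, let $\mathcal I(y)=\int_\T e^{\eta\Re\F_2(\theta+iy)}d\theta$. Since $\Re\F_2$ is harmonic,
\[
\mathcal I''(y)=\eta^2\int_\T|\F_2'|^2e^{\eta\Re\F_2}d\theta,\qquad\text{so}\qquad(\ln\mathcal I)''(y)\le\frac{\eta^2H_1(y)^2}{y^2}.
\]
Both $\ln\mathcal I$ and its derivative decay exponentially at infinity. Hence $\ln\mathcal I(y)\le\eta^2\int_y^\infty H_1^2\,dt/t$. The $b_i$ are independent and uniformly distributed, so \eqref{square} gives
\[
\ln\E\,e^{\pm\eta\Re\Psi_2(\theta+iy)}\le C\eta^2|\nu|^2V\ln(1/y)+O(\eta^2).
\]

Take $\eta=1/(|\nu|\sqrt V)$. Since $|\Psi_2'|=O(1/y)$, the supremum of $e^{\pm\eta\Re\Psi_2}$ over $\theta$ is at most $O(1/y)$ times its integral. Jensen's inequality now gives
\[
\E\sup_\theta\big(\pm\Re\Psi_2(\theta+iy)\big)\le C|\nu|\sqrt V\ln(1/y)+O(1).
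\]
Since $\ln I_\pm\le2\sup_\theta(\pm\Re\Psi)$, the proposition follows from this estimate, \eqref{psi1} and Proposition \ref{exist}.
\end{proof}

\section{Wandering coefficient and counterexamples}

\subsection{Explicit formulas of the wandering coefficient}
Beck \cite[Chapter 3]{Be} proved that, for every quadratic irrational $\alpha$, the limit
\[
w_0(\alpha)=\lim_{L\to\infty}\frac1{4\pi^2\ln L}\sum_{k\le L}x_k^{-2}
\]
exists and is positive; see also \cite{Bo}. The following factorization was derived for pure tones in \cite{CCL,CLC}.

\begin{lemma}\label{wander}
Let $\alpha$ be a quadratic irrational. Then $w=w_0(\alpha)|\nu|^2$ for almost every $b$.
\end{lemma}

\begin{proof}
Let $S_l$ be the $l$-th Birkhoff sum of $\ln|P/Q|=-\Re\sum_{k\ge1}\hat\mu(k)e(k\theta)/k$. Then
\[
\frac1L\sum_{l=1}^L\int_\T S_l^2\,d\theta=\sum_{k\ge1}\frac{|\hat\mu(k)|^2}{2k^2\sin^2\pi k\alpha}\cdot\frac1L\sum_{l=1}^L\sin^2\pi kl\alpha .
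\]
The last factor equals $\frac12+O(1/(L\|k\alpha\|))$. By \eqref{block}, this error contributes $O(K/L)$ on a block $K\le k<2K$ with $K\le L$. A whole block with $K\ge L$ contributes at most
\[
CK^{-2}\sum_{K\le k<2K}\min(\|k\alpha\|^{-2},L^2)\le CL/K,
\]
by the separation of the points $k\alpha$. Since $\sin^{-2}\pi t=(\pi\|t\|)^{-2}+O(1)$, we obtain
\[
\frac1L\sum_{l=1}^L\int_\T S_l^2\,d\theta=\frac1{4\pi^2}\sum_{k\le L}\frac{|\hat\mu(k)|^2}{x_k^2}+O(1).
\]
The sums $\sum_{2^j\le k<2^{j+1}}(|\hat\mu(k)|^2-|\nu|^2)x_k^{-2}$ are uniformly bounded and pairwise orthogonal. The strong law completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm2}(1):} Combine Proposition \ref{exist}, Corollary \ref{lower}, Proposition \ref{upper} and Lemma \ref{wander}. \qed

\subsection{Harmonics of the golden frequency}
Let $\mathcal O=\Z[\varphi]$. It is a principal ideal domain whose units are $\pm\varphi^j$. Let $\zeta_{\mathcal O}(s)=\sum_{\mathfrak a}(\mathrm N\mathfrak a)^{-s}$ be its zeta function. As in \cite{Be}, we group the integers $k$ according to ideals.

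\begin{lemma}\label{golden}
Let $m\ge0$, $r=5^m$ and $s>1$. Then
\[
\lim_{L\to\infty}\frac1{\ln L}\sum_{k\le L}(k\|kr\varphi\|)^{-s}=\frac{5^{s/2}\zeta_{\mathcal O}(s)}{\ln\varphi}\,\rho_m(s),
\]
where
\[
\rho_m(s)=(1-5^{-s})\,r^{s-1}\sum_{l=0}^{m-1}5^{l(1-2s)}+r^{-s}.
\]
\end{lemma}

\begin{proof}
The sum equals $r^s\sum_{k\le rL,\ r\mid k}(k\|k\varphi\|)^{-s}$. For $k\ge1$, let $\xi_k\in\mathcal O$ be the difference between $k\varphi$ and the nearest integer. Its conjugate is $\tilde\xi_k=\xi_k-\sqrt5k$. Hence
\[
k\|k\varphi\|=5^{-1/2}|\xi_k\tilde\xi_k|\,(1+O(1/k)).
\]
The map $k\mapsto\xi_k$ is a bijection onto $\{\xi\in\mathcal O:0<|\xi|<\frac12,\ \tilde\xi<0\}$. So the $\xi_k$ that generate a given nonzero ideal $\mathfrak a$ form a sequence $\pm\xi\varphi^{-j}$, $j\ge0$, with one sign for each $j$. The number of them with $k\le L$ is asymptotic to $\ln L/\ln\varphi$, and it is at most $C\ln L$ uniformly in $\mathfrak a$.

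Let $\vartheta(\mathfrak a)$ be the density of those $j$ for which $r\mid k$, that is, $\xi_k\in\Z+r\mathcal O$. By dominated convergence, the limit equals
\[
\frac{5^{s/2}r^s}{\ln\varphi}\sum_{\mathfrak a}\frac{\vartheta(\mathfrak a)}{(\mathrm N\mathfrak a)^s}.
\]
Let $v$ be the exponent of the prime $(\sqrt5)$ in $\mathfrak a$. There are three cases.

\textbf{Case 1:} $v\ge2m$. Then $\xi\in r\mathcal O$, and $\vartheta(\mathfrak a)=1$.

\textbf{Case 2:} $v=2l+1<2m$. The element $5^{-l}\xi_k$ has valuation one, whereas no element of $\Z+5\mathcal O$ does. So $\vartheta(\mathfrak a)=0$.

\textbf{Case 3:} $v=2l<2m$. Put $n=m-l$. The condition $r\mid k$ means that $5^{-l}\xi_k$ is trivial in the group $(\mathcal O/5^n\mathcal O)^\times/(\Z/5^n\Z)^\times$, which has order $5^n$. Now $\varphi^j=F_j\varphi+F_{j-1}$, where $F_j$ are the Fibonacci numbers, and $5^n\mid F_j$ if and only if $5^n\mid j$ \cite{Le}. Thus $\varphi$ generates this group, and $\vartheta(\mathfrak a)=5^{l-m}$.

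The ideals with a given $v$ contribute $(1-5^{-s})5^{-vs}\zeta_{\mathcal O}(s)$ to the zeta function. Summing over $v$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $m\ge1$ and $r=5^m$. The constants below are independent of $m$. By Lemma \ref{golden}, $w_0(r\varphi)=\rho_m(2)w_0(\varphi)$, where
\begin{equation}\label{rho}
\rho_m(2)\ge\frac{24}{25}\,r,\qquad r^2\rho_m(2)=1+24\sum_{l=0}^{m-1}5^{3(m-l)-2}\in\Z .
\end{equation}
The same lemma with $s=9/8$ gives $\varkappa(r\varphi)\le Cr^{1/8}$. Also, $c_{r\varphi}\ge c_\varphi/r$. By Propositions \ref{exist} and \ref{upper},
\begin{equation}\label{small}
z(r\varphi,\nu)\le C|\nu|\,r^{3/8}\qquad\text{for every }\nu .
\end{equation}

(1) Take $n_1=r^2\rho_m(2)$ and $n_2=r^2$. The $j$-th chain has $|\nu|^2=4n_j$. By Lemma \ref{wander}, for almost every position of the zeros,
\[
w_1=4r^2\rho_m(2)w_0(\varphi)=4r^2w_0(r\varphi)=w_2 .
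\]
Corollary \ref{lower} and \eqref{rho} give $z_1\ge cr^{3/2}$, while \eqref{small} gives $z_2\le Cr^{11/8}$. So $z_1>Tz_2$ when $m$ is large.

(2) The pair \eqref{tone} is critical, since both logarithms have mean $-\ln2$. Its zeros are $\pm s$ and $\Delta\pm s'$. A common translation of the zeros changes neither $z$ nor $w$. Hence Theorem \ref{thm2}(1) applies for almost every $(s,s',\Delta)$, with $\nu=(1,1,-1,-1)$.

Take $\alpha_2=r\varphi$. By \eqref{rho} and \eqref{small}, we have $w_2\ge cr$ and $z_2\le Cr^{3/8}$. Take $\alpha_1=[0;a,a,a,\dots]$ with $a=\lceil r^{7/16}\rceil$. By \eqref{block}, $w_1\le Ca^2\le Cr^{7/8}$, and by Corollary \ref{lower}, $z_1\ge cr^{7/16}/\ln r$. When $m$ is large, $w_1<w_2$ and $z_1>Tz_2$. \qed

\end{document}
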